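\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\CAT}{CAT}

\numberwithin{equation}{section}

\title[A group with no locally compact model]{A group with no locally compact model \\ in generalized non-positive curvature}
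\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study groups acting on metric spaces that are non-positively curved in the weak sense of having a conical geodesic bicombing, and show that the equivariant counterpart of Gromov's question on convex hulls has a negative answer for these spaces. More precisely, we construct a finitely presented, residually finite group that acts properly and coboundedly on a complete Busemann space, but does not act geometrically on any proper metric space with a conical bicombing. Thus, the non-compactness of convex hulls can be forced by the group and cannot always be removed by changing the space. The group is quasi-isometric to a \(\CAT(0)\) group.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{bicombing} \(\sigma\) on a metric space \((X,d)\) assigns to each pair \(x\), \(y\in X\) a constant speed geodesic \(\sigma_{xy}\colon[0,1]\to X\) from \(x\) to \(y\). In the terminology of Descombes and Lang \cite{DL15}, it is \textit{conical} if
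\begin{equation}\label{eq:conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\,d(x,x')+t\,d(y,y')
\end{equation}
for all \(x\), \(y\), \(x'\), \(y'\in X\) and \(t\in[0,1]\). Normed spaces and injective metric spaces have conical bicombings. So do \textit{Busemann spaces}, that is, geodesic spaces in which the distance between any two constant speed geodesics is a convex function. Every \(\CAT(0)\) space is a Busemann space.

Conical bicombings enter geometric group theory in two ways. All actions in this article are by isometries. An action is \textit{proper} if for all \(x\in X\) and \(R>0\) only finitely many group elements move \(x\) by at most \(R\), and it is \textit{cobounded} if the translates of some ball cover \(X\). It is \textit{geometric} if, in addition, \(X\) is a \textit{proper} metric space, meaning that its closed balls are compact. Hyperbolic groups act geometrically on injective spaces \cite{Lan13}, while mapping class groups and all hierarchically hyperbolic groups act properly and coboundedly on such spaces \cite{HHP23}; see \cite{Hae23} for a survey. Local compactness is a hypothesis in several applications, for instance to \(\mathcal{Z}\)-structures \cite{Bas24} and to the Farrell--Jones conjecture \cite{KR17}.

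The obvious way to turn a proper and cobounded action into a geometric one is to pass to the closed convex hull of an orbit. Gromov \cite[6.B\(_1\)(f)]{Gro93} asked whether compact subsets of complete \(\CAT(0)\) spaces have compact closed convex hulls. Basso, Krifka, and Soultanis \cite{BKS} showed that this fails for conical bicombings, and Goodwin \cite{Goo26} recently found a \(\CAT(0)\) counterexample; see also \cite{Lyt26}. These results concern particular spaces. They leave open whether one can always move to a better space, as one can for a finite set by embedding it into some \(\ell_\infty^n\). This leads to the following equivariant counterpart of Gromov's question.

\begin{question}\label{qe:main}
Suppose that a group acts properly and coboundedly on a complete metric space with a conical bicombing. Does it act geometrically on some proper metric space with a conical bicombing?
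\end{question}

We show that the answer is negative, even if the given space is a Busemann space and even if one may pass to a subgroup of finite index.

\begin{theorem}\label{thm:main}
There exists a finitely presented, torsion-free, residually finite group \(G\) with the following properties:
\begin{enumerate}
\item \(G\) acts properly and coboundedly on a complete Busemann space;
\item no finite index subgroup of \(G\) acts geometrically on a proper metric space that admits a conical bicombing.
\end{enumerate}
\end{theorem}

The bicombing in (2) is not required to be equivariant. In fact, we exclude all proper spaces in which any two points are joined by a geodesic along which distance functions are convex; see Theorem~\ref{thm:straight}. The group is explicit. It has generators \(g_1,\ldots,g_4\), \(a\), \(s\), \(c_1\), \(c_2\), \(c_3\), and its relations say that \(z=[g_1,g_2][g_3,g_4]\) is central and that
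\begin{equation}\label{eq:presentation}
[s,g_j]=[s,a]=[c_1,a]=[c_2,as]=[c_3,as^5]=1 \qquad (j=1,\ldots,4).
\end{equation}

The closed \(\sigma\)-convex hull of a set is the smallest closed set that contains it and contains \(\sigma_{xy}\) whenever it contains \(x\) and \(y\). In terms of these hulls, we obtain the following statement.

\begin{corollary}\label{cor:hull}
Whenever \(G\) acts properly and coboundedly on a complete metric space with an equivariant conical bicombing \(\sigma\), no orbit has a locally compact closed \(\sigma\)-convex hull. On the other hand, \(G\) has such an action on a Busemann space in which the closed convex hull of every compact set is compact.
\end{corollary}

Hence, the obstruction differs from the ones in \cite{BKS, Goo26}. It is present even in a space for which Gromov's question has an affirmative answer. It is also invisible to coarse geometry.

\begin{corollary}\label{cor:qi}
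The group \(G\) is quasi-isometric to a \(\CAT(0)\) group. In particular, acting geometrically on a proper metric space with a conical bicombing is not a quasi-isometry invariant.
\end{corollary}

The corresponding failure of invariance is known for \(\CAT(0)\) spaces, by the example of unit tangent bundles of hyperbolic surfaces \cite{BH99, Ger92}, and for injective spaces, by work of Hoda \cite{Hod23}. Our proof starts from the first of these examples. If a group acts geometrically on a \(\CAT(0)\) space, then every element \(z\) of infinite order is detected by a real-valued homomorphism of its centralizer; see \cite[Theorem~II.6.12]{BH99}. This rests on the product decomposition of the set of axes of \(z\), which is not available for conical bicombings. Our substitute is Theorem~\ref{thm:splitting}. It produces such a homomorphism from two assumptions: the space is proper, and the norm given by translation lengths is smooth in a suitable direction.

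In Section~\ref{sec:construction}, we construct \(G\) and its Busemann space. In Section~\ref{sec:reflection}, we show that the translation length norm of an abelian subgroup has a reflection symmetry whenever the group splits along a hyperplane of that subgroup in an appropriate way. The relations \eqref{eq:presentation} are chosen so that the resulting four reflections generate an infinite group, and this gives the required smoothness. Theorem~\ref{thm:splitting} is proved in Section~\ref{sec:splitting}. Since \(z\) is a product of commutators, it leads to a contradiction; see Section~\ref{sec:proofs}. The last section is independent of the others. There we show that every complete geodesic space has a consistent bicombing, which settles a question from \cite{BKS} for complete spaces.

We do not resolve the version of Question~\ref{qe:main} in which both spaces are required to be \(\CAT(0)\). Our Busemann space is not a \(\CAT(0)\) space, and the construction relies on a norm that is far from Euclidean.

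\section{Straight geodesics}\label{sec:straight}

The following terminology is taken from \cite[Section~3]{DL15}.

\begin{definition}
A unit speed geodesic \(\gamma\colon[0,L]\to X\) is \textit{straight} if the function \(t\mapsto d(x,\gamma(t))\) is convex for every \(x\in X\). We say that \(X\) \textit{has straight geodesics} if any two points of \(X\) are joined by a straight geodesic. A function \(f\colon X\to\R\) is called \textit{convex} if \(f\circ\gamma\) is convex for every straight geodesic \(\gamma\).
\end{definition}

Distance functions are convex, and convexity is preserved under convex combinations, pointwise limits, and precomposition with isometries. By \cite[Theorem~1.1]{DL15}, a proper metric space with a conical bicombing also has a bicombing \(\sigma\) for which all functions \(t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))\) are convex. Taking \(x'=y'\), we obtain the following.

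\begin{theorem}[Descombes--Lang]\label{thm:DL}
Every proper metric space with a conical bicombing has straight geodesics.
\end{theorem}

Suppose that a free abelian group \(P\) of finite rank acts on a metric space \(X\), and fix \(p\in X\). The \textit{translation length}
\[
\norm{u}=\lim_{n\to\infty}\frac{d(p,u^np)}{n}\leq d(p,up)
\]
is homogeneous and subadditive on \(P\). Hence, it extends to a seminorm on \(V=P\otimes\R\). We use multiplicative notation in \(P\) and additive notation in \(V\). Let
\[
D=\{\lambda\in V^\ast : \lambda(u)\leq\norm{u}\text{ for all }u\in V\}
\]
be the dual unit ball. The next lemma replaces the flat torus theorem \cite{DL16} in our arguments. See \cite{Kar24} for a related result on invariant metric functionals.

\begin{lemma}\label{lem:functions}
For every \(\lambda\in D\) there is a convex \(1\)-Lipschitz function \(f_\lambda\colon X\to\R\) such that \(f_\lambda(p)=0\) and
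\[
f_\lambda(ux)=f_\lambda(x)+\lambda(u)
\]
for all \(u\in P\) and \(x\in X\).
\end{lemma}

\begin{proof}
Let \(\mathcal{C}\) be the set of all convex \(1\)-Lipschitz functions that vanish at \(p\). This is a convex subset of \(\R^X\), compact in the product topology. The maps
\[
(T_uf)(x)=f(ux)-f(up)
\]
define an action of \(P\) on \(\mathcal{C}\) by continuous affine maps. If \(f\) is a fixed point, then \(f(ux)=f(x)+f(up)\). Thus, \(u\mapsto f(up)\) is a homomorphism, and since \(f\) is \(1\)-Lipschitz, it defines an element of \(D\). The functionals obtained in this way form a compact convex set \(D'\subset D\). We have to show that \(D'=D\).

Fix \(u\in P\) and set \(g=d(p,\cdot)\) and \(g_n=\frac1n\sum_{j=0}^{n-1}T_u^jg\). Then
\[
g_n(up)=\tfrac1n\, d(p,u^np) \quad\text{and}\quad T_ug_n-g_n=\tfrac1n(T_u^ng-g).
\]
Hence, every cluster point \(f\) of \((g_n)\) satisfies \(T_uf=f\) and \(f(up)=\norm{u}\). The set of all \(f\in\mathcal{C}\) with these two properties is therefore non-empty, compact, and convex. It is \(P\)-invariant because \(P\) is abelian. By the Markov--Kakutani theorem, it contains a fixed point of \(P\). Thus, the support function of \(D'\) agrees with \(\norm{\cdot}\) on \(P\), and so on all of \(V\). This implies \(D'=D\).
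\end{proof}

\section{Construction of \(G\) and its Busemann space}\label{sec:construction}

Let
\[
\Lambda=\big\langle g_1,g_2,g_3,g_4 \;\big|\; z=[g_1,g_2][g_3,g_4]\text{ is central}\big\rangle.
\]
The quotient \(\Sigma=\Lambda/\gen{z}\) is the fundamental group of the closed orientable surface of genus two. It acts on the circle at infinity \(\R/\Z\) of the hyperbolic plane. Lift the four generators to homeomorphisms of \(\R\). The product of the two commutators is then the translation by the Euler number \(e=\pm2\); see \cite[Section~6]{Ghy01}. Hence, \(\Lambda\) acts on \(\R\) by increasing homeomorphisms that commute with integer translations. Such a homeomorphism \(g\) satisfies \(\abs{g(x)-g(0)-x}\leq1\) for all \(x\in\R\). Therefore, \(\phi(g)=g(0)/e\) has the properties
\begin{equation}\label{eq:quasimorphism}
\phi(1)=0,\qquad \phi(zg)=\phi(g)+1,\qquad \abs{\phi(gh)-\phi(g)-\phi(h)}\leq1.
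\end{equation}
In particular, \(z\) has infinite order.

\begin{definition}\label{def:G}
Let \(P\) be the free abelian group with basis \(z\), \(a\), \(s\), and set
\[
s_0=s,\qquad s_1=a,\qquad s_2=as,\qquad s_3=as^5.
\]
Let \(A_i=\gen{z,s_i}\subset P\), and let
\[
H_0=\Lambda\times\gen{s_0},\qquad H_i=A_i\times\gen{c_i}\cong\Z^3\quad(i=1,2,3).
\]
We let \(G\) be the group obtained by amalgamating \(P\) with \(H_i\) along \(A_i\), for each \(i=0,\ldots,3\).
\end{definition}

This is the group presented in the introduction. For each \(i\), it splits as \(G=H_i\ast_{A_i}B_i\) with \(P\subset B_i\). Killing \(a\), \(s\), and the \(c_i\) defines a retraction \(G\to\Lambda\). Composing \(\phi\) with it, we extend \(\phi\) to a function on \(G\) that still satisfies \eqref{eq:quasimorphism}.

\begin{lemma}\label{lem:algebra}
The group \(G\) is finitely presented, torsion-free, and residually finite. The subgroup \(P\) is undistorted in \(G\), and \(Q=G/\gen{z}\) acts geometrically on a proper \(\CAT(0)\) space.
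\end{lemma}

\begin{proof}
The presentation \eqref{eq:presentation} is finite, and amalgams of torsion-free groups are torsion-free. By \eqref{eq:quasimorphism}, \(\abs{\phi}\) is bounded by a multiple of the word length, and \(\phi(z^ka^ls^m)=k\). Moreover, killing \(\Lambda\) and the \(c_i\) defines a retraction \(G\to\gen{a,s}\). Hence, the word length of \(z^ka^ls^m\) is at least a constant times \(\abs{k}+\abs{l}+\abs{m}\), that is, \(P\) is undistorted.

Set \(F_0=\Sigma\) and \(F_i=\gen{c_i}\) for \(i\geq1\). The group \(Q\) is obtained by amalgamating \(\Z^2=\gen{a,s}\) with the groups \(F_i\times\gen{s_i}\) along the infinite cyclic groups \(\gen{s_i}\). Fundamental groups of compact non-positively curved spaces are closed under amalgamation along \(\Z\); see \cite[Proposition~II.11.17]{BH99}. Thus, \(Q\) acts geometrically on a proper \(\CAT(0)\) space.

It remains to prove residual finiteness. The group \(G\) embeds into \(Q\times\Lambda\). Sending \(g_1\), \(g_2\) to the standard generators of the integral Heisenberg group and killing \(g_3\), \(g_4\), we see that \(\Lambda\) embeds into the product of \(\Sigma\) and the Heisenberg group. So \(\Lambda\) is residually finite. Next, \(Q=F\rtimes\Z^2\), where \(F\) is the free product of copies of the groups \(F_i\), one for each \(i\) and each element of \(\Z^2/\gen{s_i}\cong\Z\), and \(\Z^2\) permutes the factors. Replacing \(\Z^2\) by \((\Z/n\Z)^2\) gives a quotient of \(Q\) that is virtually a free product of finitely many residually finite groups, and hence is residually finite. By the normal form theorem for free products, every non-trivial element of \(Q\) survives in this quotient if \(n\) is large.
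\end{proof}

It is well known that a function as in \eqref{eq:quasimorphism} makes \(G\) quasi-isometric to \(Q\times\Z\) \cite{Ger92}, and that it yields an action on a space quasi-isometric to a line; see, for example, \cite{FG22, HRSS22}. We show that this space can be chosen to be a Busemann space.

\begin{proposition}\label{prop:busemann}
Let \(G\) be any group with a central element \(z\) and a function \(\phi\colon G\to\R\) satisfying \eqref{eq:quasimorphism}. Suppose that \(Q=G/\gen{z}\) acts properly and coboundedly on a complete Busemann space \(Y\). Then there is a closed convex subset \(C\) of a strictly convex Banach space such that \(G\) acts properly and coboundedly on the complete Busemann space \(Y\times C\). Moreover, there is a surjection \(Y\times C\to Y\times\R\) that changes distances by at most \(6\).
\end{proposition}

Here, products carry the \(\ell_2\) product metric.

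\begin{proof}
For \(g\in G\) and \(q\in Q\) we set \(c(g,q)=\phi(g\tilde q)-\phi(\tilde q)\), where \(\tilde q\in G\) is any lift of \(q\). By \eqref{eq:quasimorphism}, this does not depend on the lift, and
\[
c(gh,q)=c(g,hq)+c(h,q),\qquad \abs{c(g,q)-\phi(g)}\leq1.
\]
Hence,
\[
g(\mu,r)=\Big(g\mu,\; r+\sum_{q\in Q}\mu(q)\,c(g,q)\Big)
\]
defines a linear action of \(G\) on \(\ell_1(Q)\times\R\), where \(g\mu\) is the left translate of \(\mu\). Let \(E\) be the invariant subspace of all \((\mu,r)\) with \(\sum_q\mu(q)=0\). On \(E\) we consider
\[
N(\mu,r)=\sup_{g\in G}\,\Big\lvert r+\sum_{q\in Q}\mu(q)\,c(g,q)\Big\rvert.
\]
Since \(\mu\) has sum zero, we may replace \(c(g,q)\) by \(c(g,q)-\phi(g)\) in this formula. Therefore,
\begin{equation}\label{eq:N}
\abs{r}\leq N(\mu,r)\leq\abs{r}+\norm{\mu}_1.
\end{equation}
It follows that
\[
\norm{(\mu,r)}_E^2=\norm{\mu}_1^2+\norm{\mu}_2^2+N(\mu,r)^2
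\]
defines a complete \(G\)-invariant norm on \(E\).

We claim that \(\norm{\cdot}_E^2\) is strictly convex on every line. All three summands are convex. If \(\mu\) is not constant on the line, then the second summand is strictly convex. If \(\mu\) is constant, then \(N(\mu,r)=\abs{r-r_0}+r_1\) for some \(r_0\in\R\) and \(r_1\geq0\), and so the third summand is strictly convex. Thus, \(E\) is a strictly convex Banach space.

Let \(C\) be the set of all \((\mu,r)\) such that \(\mu\) is a probability measure on \(Q\). It is a translate of a closed convex subset of \(E\), and we give it the induced metric. By strict convexity, the only geodesics in \(C\) are the linear segments. Hence, \(C\) is a complete Busemann space, and \(G\) acts on it by isometries. Geodesics in an \(\ell_2\) product are pairs of geodesics, so \(Y\times C\) is a complete Busemann space as well. We let \(G\) act diagonally.

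By \eqref{eq:N}, the distance between two points \((\mu,r)\) and \((\mu',r')\) of \(C\) lies between \(\abs{r-r'}\) and \(\abs{r-r'}+6\). Thus, forgetting \(\mu\) gives the desired surjection onto \(Y\times\R\). For \(y\in Y\), it sends \(g(y,\delta_1,0)\) to \((gy,\phi(g))\). The action of \(Q\) on \(Y\) is proper and cobounded, and \(\phi\) maps each coset of \(\gen{z}\) bijectively onto a coset of \(\Z\) in \(\R\). Hence, the action of \(G\) on \(Y\times C\) is proper and cobounded.
\end{proof}

\section{Splittings force reflections}\label{sec:reflection}

In this section and the next, we work in the following general setting. By Lemma~\ref{lem:algebra}, the conditions on the group are satisfied by each of the four splittings of the group in Definition~\ref{def:G}.

\begin{assumption}\label{ass}
The group \(G=H\ast_AB\) is finitely generated, and \(A\) is central and of infinite index in \(H\). There is a free abelian group \(P\) of finite rank, undistorted in \(G\), such that \(A\subset P\subset B\) and \(P/A\cong\Z\). A finite index subgroup \(\Gamma\) of \(G\) acts properly and coboundedly on a metric space \(X\) that has straight geodesics.
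\end{assumption}

We write \(A'\), \(P'\), and \(H'\) for the intersections of \(A\), \(P\), and \(H\) with \(\Gamma\). We fix \(p\in X\) and \(a\in P'\setminus A\), and apply the notation of Section~\ref{sec:straight} to the action of \(P'\). Since \(P\) is undistorted, the \v{S}varc--Milnor lemma shows that \(\norm{\cdot}\) is a norm on \(V=P'\otimes\R=P\otimes\R\). Let \(W\subset V\) be the hyperplane spanned by \(A\), and let \(\kappa>0\) be the distance from \(a\) to \(W\). Then
\begin{equation}\label{eq:kappa}
d(a^np,vp)\geq\norm{v-na}\geq\kappa\abs{n}
\end{equation}
for all \(v\in A'\) and \(n\in\Z\). The aim of this section is to prove the following proposition. It is similar in spirit to the rigidity of Busemann convex Finsler metrics \cite{IL19}, and it does not require \(X\) to be proper.

\begin{proposition}\label{prop:reflection}
There is a linear isometry of \((V,\norm{\cdot})\), different from the identity, that fixes \(W\) pointwise.
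\end{proposition}

We need two lemmas. The first one expresses the standard fact that edge groups of a splitting separate coarsely.

\begin{lemma}\label{lem:separation}
There is a closed ball \(K\) centered at \(p\) with the following property. For all \(h\in H'\setminus A\) and all non-zero integers \(m\) and \(n\), every continuous path from \(a^mp\) to \(ha^np\) meets both \(A'K\) and \(A'hK\).
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set \(S\subset H\cup B\) of \(G\), and let \(R_0\) be such that \(\Gamma p\) is \(R_0\)-dense in \(X\). Choose points \(x_0,\ldots,x_k\) along the path, from its initial point to its endpoint, with \(d(x_j,x_{j+1})\leq1\). Choose \(\gamma_j\in\Gamma\) with \(d(x_j,\gamma_jp)\leq R_0\), where \(\gamma_0=a^m\) and \(\gamma_k=ha^n\). As the action is proper, the elements \(\gamma_j^{-1}\gamma_{j+1}\) lie in a word metric ball \(F\subset G\) about the identity that depends only on the action. Thus, \(a^m\) and \(ha^n\) are joined by a path in the Cayley graph whose vertices lie in \(\bigcup_j\gamma_jF\).

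The edges of the Bass--Serre tree of \(G\) are the cosets \(gA\). For \(g'\in S\), the edges \(gA\) and \(gg'A\) have a common vertex. Moreover,
\[
a^mA,\quad A,\quad hA,\quad ha^nA
\]
are the consecutive edges of a geodesic in the tree. Hence, the path in the Cayley graph meets both \(A\) and \(hA\). So some \(\gamma_j\) lies in \(AF\) and some \(\gamma_{j'}\) lies in \(hAF\). Since \(A'\) has finite index in \(A\), we have \(\Gamma\cap AF=A'F'\) for a finite set \(F'\subset\Gamma\), and then \(\Gamma\cap hAF=A'hF'\). The ball of radius \(R_0+\max_{g\in F'}d(p,gp)\) has the desired property.
\end{proof}

Let \(D_W\) be the set of restrictions to \(W\) of elements of \(D\). For \(\alpha\in D_W\) we set
\[
M(\alpha)=\max\{\lambda(a):\lambda\in D,\ \lambda|_W=\alpha\}.
\]
Since \(D=-D\), an extension \(\lambda\in V^\ast\) of \(\alpha\) belongs to \(D\) if and only if
\begin{equation}\label{eq:fiber}
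-M(-\alpha)\leq\lambda(a)\leq M(\alpha).
\end{equation}
The one-step extension formula from the proof of the Hahn--Banach theorem reads
\begin{equation}\label{eq:HB}
M(\alpha)=\inf_{w\in W}\big(\norm{a+w}-\alpha(w)\big).
\end{equation}
In particular, \(M(0)=\kappa\).

\begin{definition}
For \(\alpha\in D_W\), we let \(\cF_\alpha\) be the set of all convex \(1\)-Lipschitz functions \(f\colon X\to\R\) such that \(f(vx)=f(x)+\alpha(v)\) for all \(v\in A'\) and \(x\in X\).
\end{definition}

By Lemma~\ref{lem:functions}, the set \(\cF_\alpha\) is non-empty. Since \(A\) is central in \(H\), it is invariant under precomposition with elements of \(H'\).

\begin{lemma}\label{lem:growth}
Let \(\alpha\in D_W\). Then, as \(n\to\infty\) and uniformly in \(f\in\cF_\alpha\),
\[
f(a^np)-f(p)\leq nM(\alpha)+o(n),\qquad f(a^{-n}p)-f(p)\leq nM(-\alpha)+o(n).
\]
\end{lemma}

\begin{proof}
Let \(\epsilon>0\). By \eqref{eq:HB}, there are \(m\geq1\) and \(v\in A'\) such that \(u=a^mv\) satisfies \(\norm{u}-\alpha(v)\leq m(M(\alpha)+\epsilon)\). Setting \(k=\lfloor n/m\rfloor\), we get
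\begin{align*}
f(a^np)-f(p)&\leq f(a^{km}p)-f(p)+m\,d(p,ap)\\
&\leq d(p,u^kp)-k\alpha(v)+m\,d(p,ap).
\end{align*}
The right-hand side does not depend on \(f\), and after division by \(n\) it converges to a number that is at most \(M(\alpha)+\epsilon\). This proves the first inequality. The second one follows by replacing \(a\) with \(a^{-1}\), which replaces \(M(\alpha)\) with \(M(-\alpha)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reflection}]
As \(A\) has infinite index in \(H\), there exists \(h\in H'\setminus A\). Let \(\gamma_n\colon[0,L_n]\to X\) be a straight geodesic from \(a^{-n}p\) to \(ha^{-n}p\). Notice that \(L_n=O(n)\). By Lemma~\ref{lem:separation}, there are \(t_n\in[0,L_n]\) and \(v_n\in A'\) such that \(\gamma_n(t_n)\) is at bounded distance from \(v_np\). It is then also at bounded distance from \(hv_np=v_nhp\). Hence, by \eqref{eq:kappa}, both \(t_n\) and \(L_n-t_n\) are at least \(\kappa n-O(1)\). Moreover, \(\norm{v_n}\leq d(p,v_np)=O(n)\). Along a subsequence, we thus have
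\[
\frac{v_n}{n}\to w\in W,\qquad \frac{t_n}{n}\to\tau>0,\qquad \frac{L_n-t_n}{n}\to\tau'>0.
\]

For \(\alpha\in D_W\), we set \(m(\alpha)=M(\alpha)+\alpha(w)\). Let \(\lambda\in D\) be the extension of \(\alpha\) with \(\lambda(a)=M(\alpha)\), and let \(f=f_\lambda\) be as in Lemma~\ref{lem:functions}. Then
\[
f(\gamma_n(0))=-nM(\alpha)\quad\text{and}\quad f(\gamma_n(t_n))=n\alpha(w)+o(n).
\]
Lemma~\ref{lem:growth}, applied to \(f\circ h\in\cF_\alpha\), gives
\[
f(\gamma_n(L_n))\leq nM(-\alpha)+o(n).
\]
Since \(f\circ\gamma_n\) is convex, its average slope on \([0,t_n]\) is at most its average slope on \([t_n,L_n]\). In the limit, we obtain
\[
\frac{m(\alpha)}{\tau}\leq\frac{m(-\alpha)}{\tau'}.
\]
The same argument applies to the geodesics \(t\mapsto h^{-1}\gamma_n(L_n-t)\), which run from \(a^{-n}p\) to \(h^{-1}a^{-n}p\) and are at bounded distance from \(v_np\) at time \(L_n-t_n\). It gives
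\[
\frac{m(\alpha)}{\tau'}\leq\frac{m(-\alpha)}{\tau}.
\]
Adding these inequalities, we find that \(m(\alpha)\leq m(-\alpha)\). As \(\alpha\) was arbitrary, equality holds. So, by \eqref{eq:fiber},
\[
D=\big\{\lambda\in V^\ast:\lambda|_W\in D_W\text{ and }\abs{\lambda(a+w)}\leq m(\lambda|_W)\big\}.
\]
Therefore, the linear map that fixes \(W\) pointwise and sends \(a+w\) to \(-(a+w)\) is an isometry.
\end{proof}

\section{Properness forces homomorphisms}\label{sec:splitting}

We keep Assumption~\ref{ass} and the notation of the previous section.

\begin{theorem}\label{thm:splitting}
Suppose that \(X\) is proper and that \(\alpha\in D_W\) has only one extension \(\lambda\in D\). Then there is a homomorphism \(\chi\colon H'\to\R\) that agrees with \(\alpha\) on \(A'\).
\end{theorem}

If the functions in \(\cF_\alpha\) differed only by constants, we could take \(\chi(h)=f(hp)-f(p)\). We measure the failure of this by a pseudometric. For \(x\), \(y\in X\) we set
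\[
b(x,y)=\sup_{f\in\cF_\alpha}\big(f(y)-f(x)\big)\quad\text{and}\quad\rho(x,y)=b(x,y)+b(y,x).
\]
The function \(b\) is \(H'\)-invariant and satisfies
\begin{equation}\label{eq:b}
b(x,y)\leq b(x,x')+b(x',y),\qquad b(x,vy)=b(x,y)+\alpha(v)
\end{equation}
for all \(x\), \(x'\), \(y\in X\) and \(v\in A'\). The number \(\rho(x,y)\) is the diameter of the set \(\{f(y)-f(x):f\in\cF_\alpha\}\). Thus, \(\rho\) is an \(H'\)-invariant pseudometric with \(\rho\leq2d\), and \(\rho(x,vx)=0\) for all \(v\in A'\).

The main step is to show that one fixed ball touches all of its translates with respect to \(\rho\).

\begin{lemma}\label{lem:touching}
Suppose that \(\alpha\) has only one extension \(\lambda\in D\), and let \(K\) be as in Lemma~\ref{lem:separation}. Then, for every \(h\in H'\),
\[
\inf\{\rho(x,hy):x,y\in K\}=0.
\]
\end{lemma}

\begin{proof}
This is clear for \(h\in A'\), so suppose that \(h\notin A\). The implicit constants below may depend on \(h\). Let \(\gamma_n\colon[0,L_n]\to X\) be a straight geodesic from \(a^{-n}p\) to \(ha^np\). By Lemma~\ref{lem:separation}, there are times \(t_n\leq t_n'\) such that one of the points \(\gamma_n(t_n)\), \(\gamma_n(t_n')\) lies in \(A'K\) and the other one lies in \(A'hK\). Since \(\rho\) vanishes on \(A'\)-orbits, it suffices to prove that
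\begin{equation}\label{eq:goal}
\rho(\gamma_n(t_n),\gamma_n(t_n'))\to0.
\end{equation}
We may suppose that \(t_n<t_n'\). Both points are at bounded distance from \(A'p\) and from \(hA'p\). Hence, by \eqref{eq:kappa},
\begin{equation}\label{eq:times}
t_n\geq\kappa n-O(1),\qquad L_n-t_n'\geq\kappa n-O(1),\qquad L_n=O(n).
\end{equation}

To begin, we show that \(t_n'-t_n\) is bounded. Let \(\mu\in D\) be the functional with \(\mu|_W=0\) and \(\mu(a)=\kappa\). The function \(f_\mu\) is \(A'\)-invariant. So the convex function \(f_\mu\circ\gamma_n\) takes the value \(-\kappa n\) at \(0\), and takes bounded values at \(t_n\) and \(t_n'\). For large \(n\), its average slope on \([0,t_n]\) is thus bounded below by a positive constant. By convexity, the same is true on \([t_n,t_n']\). It follows that
\begin{equation}\label{eq:bounded}
t_n'-t_n=O(1).
\end{equation}

Next, we show that all functions in \(\cF_\alpha\) have almost the same average slope on \([t_n,t_n']\). Let \(l_n\) be the affine function on \([0,L_n]\) with \(l_n(0)=-n\lambda(a)\) and \(l_n(L_n)=n\lambda(a)\). For \(f\in\cF_\alpha\), we consider the convex functions
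\[
\psi_f=f\circ\gamma_n-f(p)-l_n\quad\text{and}\quad\psi^-=f_{-\lambda}\circ\gamma_n+l_n.
\]
All estimates that follow are uniform in \(f\). Because \(\lambda\) is the only extension of \(\alpha\), we have \(M(\alpha)=\lambda(a)\) and \(M(-\alpha)=-\lambda(a)\). We apply Lemma~\ref{lem:growth} to the functions \(f\), \(f\circ h\in\cF_\alpha\) and \(f_{-\lambda}\), \(f_{-\lambda}\circ h\in\cF_{-\alpha}\). This shows that \(\psi_f\) and \(\psi^-\) are at most \(o(n)\) at \(0\) and \(L_n\), and hence on all of \([0,L_n]\).

The function \(f-f(p)+f_{-\lambda}\) is \(2\)-Lipschitz and vanishes on \(A'p\). Therefore, \(\psi_f+\psi^-\) is bounded at \(t_n\) and \(t_n'\), and so
\[
\psi_f(t_n)\geq-o(n),\qquad\psi_f(t_n')\geq-o(n).
\]
Using convexity and \eqref{eq:times}, we obtain
\[
-o(1)\leq\frac{\psi_f(t_n)-\psi_f(0)}{t_n}\leq\frac{\psi_f(t_n')-\psi_f(t_n)}{t_n'-t_n}\leq\frac{\psi_f(L_n)-\psi_f(t_n')}{L_n-t_n'}\leq o(1).
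\]
Together with \eqref{eq:bounded}, this gives
\[
f(\gamma_n(t_n'))-f(\gamma_n(t_n))=l_n(t_n')-l_n(t_n)+o(1)
\]
uniformly in \(f\in\cF_\alpha\). As \(l_n\) does not depend on \(f\), this proves \eqref{eq:goal}.
\end{proof}

The next lemma is a metric version of B.~H.~Neumann's covering lemma \cite{Neu54}. Results of this kind are known; see \cite{CH22}. We include a proof, based on a standard partition argument.

\begin{lemma}\label{lem:neumann}
Let a group \(J\) act on a metric space \((Z,\rho)\), and let \(K\subset Z\) be a non-empty compact set that has distance zero from \(hK\) for every \(h\in J\). Then some point of \(K\) has a totally bounded orbit.
\end{lemma}

\begin{proof}
Let \(\epsilon>0\) and choose a finite \(\epsilon\)-net in \(K\). By assumption, \(J\) is covered by the finitely many sets
\[
\{h\in J:\rho(hx,y)<3\epsilon\},
\]
where \(x\) and \(y\) range over the net. Let \(m\geq1\) be minimal such that
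\[
J=F(S_1\cup\dots\cup S_m)
\]
for some finite set \(F\subset J\) and some sets \(S_1,\ldots,S_m\) from this cover. We claim that \(J=FS_1S_1^{-1}\). Indeed, if \(g\notin FS_1S_1^{-1}\), then \(gS_1\) is disjoint from \(FS_1\), and so \(S_1\subset g^{-1}F(S_2\cup\dots\cup S_m)\). Replacing \(F\) by \(F\cup Fg^{-1}F\), we could then omit \(S_1\), which contradicts the minimality of \(m\).

Let \((x_\epsilon,y_\epsilon)\) be the pair that defines \(S_1\). Every element of \(S_1S_1^{-1}\) moves \(y_\epsilon\) by less than \(6\epsilon\). Hence, the orbit of \(y_\epsilon\) lies in the \(6\epsilon\)-neighborhood of the finite set \(Fy_\epsilon\). Any accumulation point of \(y_\epsilon\) as \(\epsilon\to0\) has a totally bounded orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let \(Z\) be the completion of the metric space associated with the pseudometric \(\rho\). The group \(H'\) acts on \(Z\). Since \(X\) is proper and \(\rho\leq2d\), the image of the ball \(K\) in \(Z\) is compact. This is the only place in the proof where properness is used. By Lemmas~\ref{lem:touching} and~\ref{lem:neumann}, there is a non-empty compact \(H'\)-invariant set \(\Omega\subset Z\). The isometry group of \(\Omega\) is compact, so \(\Omega\) carries an \(H'\)-invariant Borel probability measure \(\nu\).

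By \eqref{eq:b}, the function \(b(x,\cdot)-b(x',\cdot)\) takes values in the interval \([-b(x',x),b(x,x')]\), whose length is \(\rho(x,x')\). Hence, for fixed \(y\), \(y'\in X\), the function
\[
x\mapsto b(x,y')-b(x,y)
\]
is \(1\)-Lipschitz with respect to \(\rho\), and it defines a continuous function on \(Z\). Let \(\beta(y,y')\) be its integral with respect to \(\nu\). Then
\[
\beta(y,y'')=\beta(y,y')+\beta(y',y''),
\]
and the invariance of \(b\) and \(\nu\) gives \(\beta(hy,hy')=\beta(y,y')\) for all \(h\in H'\). Consequently, \(\chi(h)=\beta(p,hp)\) is a homomorphism. By \eqref{eq:b}, we have \(\chi(v)=\alpha(v)\) for all \(v\in A'\).
\end{proof}

\section{Proof of main results}\label{sec:proofs}

We return to the group \(G\) of Definition~\ref{def:G}. The following theorem is a stronger form of the second part of Theorem~\ref{thm:main}. The valuation argument in its proof is borrowed from work of Gardner and Gritzmann on discrete tomography \cite{GG97}.

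\begin{theorem}\label{thm:straight}
No finite index subgroup of \(G\) acts geometrically on a proper metric space that has straight geodesics.
\end{theorem}

\begin{proof}
Suppose that \(\Gamma\subset G\) has such an action. Assumption~\ref{ass} holds for each of the four splittings \(G=H_i\ast_{A_i}B_i\), with the same group \(P\), and hence with the same norm on \(V\cong\R^3\). Let \(W_i\) be the plane spanned by \(z\) and \(s_i\). The group \(I\) of linear isometries of \((V,\norm{\cdot})\) is compact, so it preserves an inner product on \(V\), which we fix. By Proposition~\ref{prop:reflection}, the group \(I\) contains the orthogonal reflections \(r_i\) in the planes \(W_i\).

First, we show that \(I\) contains all rotations about the axis \(\R z\). Let \(U=z^\perp\), and let \(e_i\) be the orthogonal projection of \(s_i\) to \(U\). Then \(e_0\), \(e_1\) is a basis of \(U\), and
\[
e_2=e_1+e_0,\qquad e_3=e_1+5e_0.
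\]
We identify \(U\) isometrically with \(\mathbb{C}\) in such a way that \(e_0\) is real, and set \(\zeta_j=e_j/\overline{e_j}\). The four numbers \(\zeta_j\) are distinct, \(\zeta_0=1\), and \(r_jr_0\) acts on \(U\) as multiplication by \(\zeta_j\). Since \(2\sqrt{-1}\,\det(e_j,e_k)=\overline{e_j}\,\overline{e_k}\,(\zeta_k-\zeta_j)\), we have
\begin{equation}\label{eq:cross-ratio}
\frac{(\zeta_3-\zeta_1)(\zeta_2-\zeta_0)}{(\zeta_2-\zeta_1)(\zeta_3-\zeta_0)}=\frac{\det(e_1,e_3)\det(e_0,e_2)}{\det(e_1,e_2)\det(e_0,e_3)}=5.
\end{equation}
Suppose that all \(\zeta_j\) are roots of unity, and extend the \(5\)-adic valuation to the field that they generate, so that \(5\) has valuation one. If \(\zeta\neq1\) is a root of unity, then \(1-\zeta\) has valuation \(1/(4\cdot5^{k-1})\) if \(\zeta\) has order \(5^k\), and valuation zero otherwise. So each of the four factors on the left-hand side of \eqref{eq:cross-ratio} has valuation in \([0,\frac14]\), and the quotient has valuation at most \(\frac12\). This is a contradiction. Hence, some \(r_jr_0\) is a rotation of infinite order. As \(I\) is closed, it contains all rotations about \(\R z\).

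Next, we find a functional to which Theorem~\ref{thm:splitting} applies. Using the inner product, we regard \(D\) as a subset of \(V\). It is a compact convex neighborhood of the origin, invariant under all rotations about \(\R z\). Choose \(\epsilon>0\) such that \(\epsilon z\) is an interior point of \(D\). Then \(D\cap(\epsilon z+U)\) is a round disc centered at \(\epsilon z\). Let \(\lambda=\epsilon z+te_0\), with \(t>0\), be a point on its boundary circle. Any functional with the same restriction to \(W_0\) has the form \(\lambda+u\), where \(u\in U\) is orthogonal to \(e_0\). It lies on the tangent line to the disc at \(\lambda\), and so it belongs to \(D\) only if \(u=0\). Thus, \(\alpha=\lambda|_{W_0}\) has only one extension in \(D\), and \(\alpha(z)\neq0\).

By Theorem~\ref{thm:splitting}, there is a homomorphism \(\chi\colon H_0\cap\Gamma\to\R\) that agrees with \(\alpha\) on \(A_0\cap\Gamma\). The group \(\Lambda'=\Lambda\cap\Gamma\) has finite index in \(\Lambda\) and contains \(z^m\) for some \(m\geq1\). The transfer of \(\chi|_{\Lambda'}\) is a homomorphism \(\Lambda\to\R\). Since \(z^m\) is central, the transfer sends it to
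\[
[\Lambda:\Lambda']\cdot\chi(z^m)=[\Lambda:\Lambda']\cdot m\,\alpha(z)\neq0.
\]
This is impossible, because \(z\) is a product of commutators in \(\Lambda\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebraic properties of \(G\) were established in Lemma~\ref{lem:algebra}. By the same lemma, \(Q=G/\gen{z}\) acts geometrically on a proper \(\CAT(0)\) space \(Y\), and so (1) follows from Proposition~\ref{prop:busemann}. Theorems~\ref{thm:DL} and~\ref{thm:straight} imply (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
As \(\sigma\) is equivariant, the closed \(\sigma\)-convex hull of an orbit is \(G\)-invariant. It is a complete metric space with a conical bicombing, and \(G\) acts on it properly and coboundedly. If it were locally compact, then it would be proper by the Hopf--Rinow theorem, contradicting Theorem~\ref{thm:main}.

For the second statement, consider the space \(Y\times C\) used above. A compact subset lies in the product of a closed ball of \(Y\) and the closed convex hull of a compact subset of \(C\). This product is convex. It is compact because \(Y\) is proper and because, by Mazur's theorem, compact subsets of Banach spaces have compact closed convex hulls.
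\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qi}]
By Proposition~\ref{prop:busemann} and the \v{S}varc--Milnor lemma, \(G\) is quasi-isometric to the proper \(\CAT(0)\) space \(Y\times\R\). The group \(Q\times\Z\) acts geometrically on this space.
\end{proof}

\section{On a question of Basso, Krifka, and Soultanis}\label{sec:consistent}

A bicombing \(\sigma\) is \textit{reversible} if \(\sigma_{xy}(t)=\sigma_{yx}(1-t)\) for all \(x\), \(y\), and \(t\). It is \textit{consistent} if every restriction of a geodesic \(\sigma_{xy}\) to a subinterval of \([0,1]\) is, after affine reparametrization, the geodesic that \(\sigma\) assigns to its endpoints. In \cite[Section~7]{BKS} it is asked whether every space with a bicombing has a consistent one, with no convexity condition imposed. For complete spaces the answer is affirmative, and no compactness is needed. The proof is a transfinite version of the lexicographic tie-breaking that is commonly used for shortest paths in graphs.

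\begin{proposition}
Every complete geodesic metric space \(X\) admits a consistent reversible bicombing.
\end{proposition}

\begin{proof}
Let \(x\), \(y\in X\). We say that \(S\subset X\) is \textit{aligned between \(x\) and \(y\)} if \(d(x,\cdot)\) maps \(S\cup\{x,y\}\) isometrically into \([0,d(x,y)]\). This condition is symmetric in \(x\) and \(y\), and it can be checked on finite subsets of \(S\). A maximal aligned set is a geodesic segment from \(x\) to \(y\). Indeed, its image in \([0,d(x,y)]\) is closed because \(X\) is complete, and the image has no gaps because otherwise we could add a midpoint of the two points that bound a gap.

Fix a well-ordering \(\prec\) of \(X\). We define \(S_{xy}\subset X\) by transfinite recursion, declaring that \(w\in S_{xy}\) if and only if
\begin{equation}\label{eq:greedy}
\{w\}\cup\{w'\in S_{xy}:w'\prec w\}\quad\text{is aligned between \(x\) and \(y\).}
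\end{equation}
Then \(S_{xy}=S_{yx}\) is a maximal aligned set. Parametrizing these segments, we obtain a reversible bicombing.

To prove consistency, let \(x'\), \(y'\in S_{xy}\), and let \(T\) be the subsegment of \(S_{xy}\) between them. Suppose that \(T\neq S_{x'y'}\), and let \(w\) be the least point that belongs to exactly one of these two sets. If \(w\in T\), then \(w\) and all its predecessors in \(S_{x'y'}\) lie in \(T\). So \(w\in S_{x'y'}\) by \eqref{eq:greedy}, which is a contradiction. If \(w\in S_{x'y'}\), then \(w\) and all its predecessors in \(S_{xy}\) lie in \((S_{xy}\setminus T)\cup S_{x'y'}\), which is a geodesic segment from \(x\) to \(y\). So \(w\in S_{xy}\) by \eqref{eq:greedy}. Since \(d(x',w)+d(w,y')=d(x',y')\), we get \(w\in T\), which is again a contradiction. Hence, \(T=S_{x'y'}\).
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{3pt}

\bibitem{Bas24} G.~Basso, \emph{Extending and improving conical bicombings}, Enseign. Math. (2) \textbf{70} (2024), 165--196.

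\bibitem{BKS} G.~Basso, Y.~Krifka, and E.~Soultanis, \emph{A non-compact convex hull in generalized non-positive curvature}, arXiv:2301.03835.

\bibitem{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CH22} G.~Conant and J.~Hanson, \emph{Separation for isometric group actions and hyperimaginary independence}, Fund. Math. \textbf{259} (2022), 97--109.

\bibitem{DL15} D.~Descombes and U.~Lang, \emph{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata \textbf{177} (2015), 367--384.

\bibitem{DL16} D.~Descombes and U.~Lang, \emph{Flats in spaces with convex geodesic bicombings}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 68--84.

\bibitem{FG22} F.~Fournier-Facio and A.~Genevois, \emph{No quasi-isometric rigidity for proper actions on \(\CAT(0)\) cube complexes}, arXiv:2208.07102.

\bibitem{GG97} R.~J.~Gardner and P.~Gritzmann, \emph{Discrete tomography: determination of finite sets by X-rays}, Trans. Amer. Math. Soc. \textbf{349} (1997), 2271--2295.

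\bibitem{Ger92} S.~M.~Gersten, \emph{Bounded cocycles and combings of groups}, Internat. J. Algebra Comput. \textbf{2} (1992), 307--326.

\bibitem{Ghy01} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{Goo26} A.~Goodwin, \emph{A finite set with noncompact closed convex hull in a Hadamard space}, arXiv:2609.06455.

\bibitem{Gro93} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Hae23} T.~Haettel, \emph{Group actions on injective spaces and Helly graphs}, arXiv:2307.00414.

\bibitem{HHP23} T.~Haettel, N.~Hoda, and H.~Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity}, Geom. Topol. \textbf{27} (2023), 1587--1633.

\bibitem{HRSS22} M.~Hagen, J.~Russell, A.~Sisto, and D.~Spriano, \emph{Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms}, arXiv:2206.12244.

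\bibitem{Hod23} N.~Hoda, \emph{Crystallographic Helly groups}, Bull. Lond. Math. Soc. \textbf{55} (2023).

\bibitem{IL19} S.~Ivanov and A.~Lytchak, \emph{Rigidity of Busemann convex Finsler metrics}, Comment. Math. Helv. \textbf{94} (2019), 855--868.

\bibitem{Kar24} A.~Karlsson, \emph{A metric fixed point theorem and some of its applications}, Geom. Funct. Anal. \textbf{34} (2024), 486--511.

\bibitem{KR17} D.~Kasprowski and H.~R\"uping, \emph{The Farrell--Jones conjecture for hyperbolic and \(\CAT(0)\)-groups revisited}, arXiv:1509.03748.

\bibitem{Lan13} U.~Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. \textbf{5} (2013), 297--331.

\bibitem{Lyt26} A.~Lytchak, \emph{Non-compact convex hulls in \(\CAT(0)\) spaces revisited}, arXiv:2609.12189.

\bibitem{Neu54} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

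\end{thebibliography}

\end{document}
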